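\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Cr}{{\mathcal C}}

\begin{document}

\title{An elementary proof of Popov's triangulability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popov proved that a connected solvable affine algebraic subgroup of a
Cremona group is rationally triangulable exactly when its field of
invariants is purely transcendental. We give a short proof, valid in every
characteristic, that reduces both implications to division with remainder
in one variable. It also yields Popov's theorems on invariant subfields of
$1$-extensions and on stable triangulability, as well as the birational
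splitting theorem quoted in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field, with no restriction on
its characteristic. Algebraic groups are defined over $k$ and are regarded
as groups of $k$-points. All fields contain $k$, and groups act on them by
$k$-automorphisms.

Let $k(\bA^n)=k(x_1,\ldots,x_n)$, and let
\[
\Cr_n:={\rm Aut}_k\,k(\bA^n)
\]
be the Cremona group of rank $n$. For $m\geqslant n$ we embed $\Cr_n$ in
$\Cr_m$ by letting it fix $x_{n+1},\ldots,x_m$.

In characteristic $0$, Bass found an action of the additive group $k^+$ on
$\bA^3$ that no polynomial change of coordinates makes triangular. He asked
whether a birational change of coordinates suffices for every unipotent
group acting on $\bA^n$ \cite[Question 4]{Ba}. Deveney and Finston
\cite{DF} reduced the case of $k^+$ in characteristic $0$ to the
rationality of the field of invariants. Popov \cite{Po17} did the same for
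all connected solvable affine algebraic subgroups of $\Cr_n$ in all
characteristics. Our purpose is to give a simpler proof of his criterion,
which is Theorem \ref{cr} below. We need three definitions.

\begin{definition}[Extensions and coordinates]
Following \cite{Po17}, we call $P$ a {\it $1$-extension} of $Q$ if $P=Q(x)$
with $x$ transcendental over $Q$. An extension is {\it elementary} if it is
trivial or a $1$-extension. Suppose that a group $G$ acts on a
$1$-extension $Q(x)$ and preserves $Q$. The generator $x$ is an {\it affine
coordinate} if $gx\in Qx+Q$ for all $g\in G$.
\end{definition}

\begin{definition}[Rational triangulability]
A subgroup $G\subset\Cr_n$ is {\it rationally triangulable} if it preserves
every member of some tower of $1$-extensions
\begin{equation}\label{flag}
k=K_0\subset K_1\subset\cdots\subset K_n=k(\bA^n).
\end{equation}
\end{definition}

Given a field $P$ and a connected affine algebraic group $G$, write $P(G)$
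for the fraction field of the domain $P\otimes_k k[G]$. An element of
$P(G)$ defines a $P$-valued function on a dense open subset of $G$, and is
determined by its values on any such subset.

\begin{definition}[Rational actions on fields]\label{rat}
An action of $G$ on $P$ is {\it rational} if for every $f\in P$ there is
$\tilde f\in P(G)$ such that $\tilde f(g)=gf$ for all $g$ in a dense open
subset of $G$.
\end{definition}

A rational action on an irreducible variety $X$ gives a rational action on
$k(X)$: take for $\tilde f$ the function $(g,x)\mapsto f(g^{-1}x)$ on
$G\times X$. This is the only property of algebraic subgroups of
${\rm Aut}_k\,k(X)$ that we use.

The work lies in the following statement.

\begin{theorem}[One-dimensional groups]\label{one}
Let $G=k^+$ or $k^\times$ act rationally on a field $P$.
\begin{enumerate}[\rm(i)]
\item The extension $P/P^G$ is elementary.
\item If $P$ is a $1$-extension of a $G$-stable subfield $Q$, then $P/Q$
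has an affine coordinate, and $P^G/Q^G$ is elementary.
\end{enumerate}
\end{theorem}

Applying it along a normal series gives Popov's results.

\begin{theorem}[Invariant subfields of $1$-extensions]\label{pure}
Let a connected solvable affine algebraic group $G$ act rationally on a
field $P$ that is a $1$-extension of a $G$-stable subfield $Q$. Then
$P^G/Q^G$ is elementary. If, moreover, $\dim G=1$ and the action on $P$ is
nontrivial, then $P^G=Q^G$ if and only if $Q^G=Q$.
\end{theorem}

Theorem \ref{pure} contains \cite[Thms.\,1 and 2]{Po17}, where $Q$ is
finitely generated over $k$ and the action on $P$ is faithful.

\begin{theorem}[{Triangulability criterion \cite[Thm.\,3]{Po17}}]\label{cr}
Let $G\subset\Cr_n$ be a connected solvable affine algebraic subgroup. Then
$G$ is rationally triangulable if and only if the extension $k(\bA^n)^G/k$
is purely transcendental.
\end{theorem}

\begin{corollary}[{Stable triangulability \cite[Thm.\,5]{Po17}}]\label{st}
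Every group $G$ as in Theorem {\rm\ref{cr}} becomes rationally triangulable
in $\Cr_m$ as soon as $m\geqslant 2n-{\rm tr\,deg}_k\,k(\bA^n)^G$.
\end{corollary}

In \cite{Po17} the two implications of the criterion have different
sources. The ``only if'' part uses Weil's regularization theorem,
Rosenlicht's theorems on generic quotients and on cross-sections \cite{Ro},
and L\"uroth's theorem. The ``if'' part quotes the birational splitting
theorem, which says that $k(X)$ is purely transcendental over $k(X)^G$ for
a rational action of a connected solvable affine group $G$. That theorem
goes back to Matsumura \cite{Ma}. Its characteristic-free proof in
\cite{Po16} constructs an affine model by means of Sumihiro's theorem, and
then treats $k^+$ and $k^\times$ separately. For a proof through
homogeneous varieties, after Rosenlicht, see \cite{Br}.

We use none of these results. Both parts of Theorem \ref{one} come from a
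lemma of Miyata \cite[p.\,70]{Mi}, reproved below in a few lines:
{\it if $P/Q$ has an affine coordinate, then $P^G/Q^G$ is elementary}. For
(i) we apply it to $P(s)/P$, where $s$ is the coordinate on $G$, and
observe that $P(s)^G\simeq P$. For (ii) we take any generator $t$ of $P/Q$
and follow the pole of $gt$ as $g\to\infty$. A generator with its pole at
the limit point is an affine coordinate. For example, if $G=k^+$ and
$gt=t/(1+gt)$, then the pole $-1/g$ tends to $0$, and $x=1/t$ satisfies
$gx=x+g$.

The ingredients have earlier sources. Miyata's lemma is the standard tool
for invariants of triangular linear groups; see \cite[Sect.\,4]{CS} and
also \cite[Thm.\,3.1]{AHK}. The isomorphism $P(s)^G\simeq P$ is the familiar
identification of $(G\times X)/G$ with $X$. The arguments closest to our
proof of (i) are the division of the polynomials $\tilde f$ in the theory
of local slices for regular $k^+$-actions (see \cite[Sect.\,1]{Ke}, which
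follows Tanimoto), and Koshevoi's proof of (i) for $k^+$ in characteristic
$0$, reproduced in \cite[Prop.\,1.2]{DL}; for $k^\times$ see \cite{CL}.
Passing to the limit at infinity is the usual way to prove Borel's fixed
point theorem for $k^+$ and $k^\times$; here it is applied to a semilinear
action on $\bP^1(Q)$. The passage from one-dimensional groups to the
criterion, and from the criterion to Corollary \ref{st}, follows
\cite{Po17}. Our contribution is the reduction of both halves of the
criterion to Miyata's lemma.

All proofs are in Section \ref{proofs}.

\vskip 2mm
\noindent{\it Notation and conventions.} The identity of a group is $e$,
and ``almost all'' means ``all but finitely many''. We use three standard
facts about a connected affine algebraic group $G$.
\begin{enumerate}[\rm(a)]
\item If $\dim G=1$, then $G\simeq k^+$ or $G\simeq k^\times$
\cite[Thm.\,3.4.9]{Sp}.
\item If $N$ is a closed normal subgroup, then $G/N$ is an affine algebraic
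group and $k(G/N)=k(G)^N$ \cite[\S6]{Bo}.
\item If $G$ is solvable, then it has a series
\begin{equation}\label{series}
G=G_0\supset G_1\supset\cdots\supset G_d=\{e\},\qquad \dim G_{i-1}/G_i=1,
\end{equation}
of closed connected subgroups normal in $G$ \cite[Thm.\,10.6]{Bo}.
\end{enumerate}

\section{Proofs of Theorems \ref{one}--\ref{cr} and Corollary \ref{st}}
\label{proofs}

\begin{lemma}[Miyata]\label{miy}
Let an arbitrary group $G$ act on $P=Q(x)$, where $Q$ is $G$-stable and $x$
is an affine coordinate. If $Q[x]$ contains no nonconstant invariant, then
$P^G=Q^G$. Otherwise $P^G=Q^G(u)$ for any invariant $u\in Q[x]$ of least
positive degree. In particular, $P^G/Q^G$ is elementary.
\end{lemma}

\begin{proof}
The action preserves $Q[x]$ and the degree in $x$. Write $f\in P^G$ as
$p+r$, where $p\in Q[x]$ and $r$ vanishes at $x=\infty$. This decomposition
is unique, so $p$ and $r$ are invariant. If $r\neq0$, the reduced
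denominator of $1/r$ has smaller degree than that of $f$. By induction on
this degree, the field $P^G$ is generated by $Q[x]^G$. This settles the
first case. In the second, every $p\in Q[x]^G$ has a unique expansion
$p=\sum c_iu^i$ with $c_i\in Q[x]$ and $\deg c_i<\deg u$. The $c_i$ are
invariant by uniqueness, and so lie in $Q^G$ by the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{one}}]
Regard $G$ as a subset of $k$ with coordinate $s$, so that $P(G)=P(s)$.
Denote the group law by $*$; thus $h*s$ is $h+s$ or $hs$. For a rational
function $F$ over $P$ in one variable, let ${}^h\!F$ be the result of
applying $h\in G$ to its coefficients. Put $h(\infty)=\infty$. Since the
action fixes $k$, we have ${}^h\!F(g)=h(F(g))$ for all
$g\in G\cup\{\infty\}$.

\vskip 1mm
(i) Extend the action from $P$ to $P(s)$ by $h(s):=h^{-1}*s$. Then $s$ is an
affine coordinate, so $P(s)^G/P^G$ is elementary by Lemma \ref{miy}. It
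remains to find a $P^G$-isomorphism $P(s)^G\to P$.

An element $F\in P(s)$ is invariant if and only if
\begin{equation}\label{inv}
{}^h\!F(s)=F(h*s)\quad\mbox{for all }h\in G.
\end{equation}
For such $F$ we have $F(h)=h(F(e))$. In particular $F(e)\neq\infty$, since
otherwise every $h\in G$ would be a pole. Hence $F\mapsto F(e)$ is a
$P^G$-homomorphism of fields $P(s)^G\to P$, necessarily injective.

Let $f\in P$. For fixed $h$ and almost all $g$ we have
${}^h\!\tilde f(g)=h(gf)=\tilde f(h*g)$, so $\tilde f$ satisfies
\eqref{inv}. Therefore $g(\tilde f(e))=\tilde f(g)=gf$ for almost all $g$,
which gives $\tilde f(e)=f$. This proves surjectivity.

\vskip 1mm
(ii) Let $P=Q(t)$. Each $gt$ also generates $P$ over $Q$, so $gt=M_g(t)$ for
a fractional linear transformation $M_g\in{\rm PGL}_2(Q)$. Let
$z(g)\in\bP^1(Q)$ be the pole of $M_g$. Applying $h$ to $gt=M_g(t)$ gives
$M_{h*g}={}^h\!M_g\circ M_h$. Comparing poles, we get
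\begin{equation}\label{pole}
M_h\big(z(h*g)\big)=h\big(z(g)\big)\quad\mbox{for all }g,h\in G.
\end{equation}

The pole depends rationally on $g$. Indeed, write $\tilde t=A/B$ with
coprime $A,B\in Q[s,t]$. Some $Q[s,t]$-linear combination of $A$ and $B$ is
a nonzero element of $Q[s]$. Hence, for almost all $g$, the substitution
$s=g$ keeps $A$ and $B$ coprime, preserves their degrees in $t$, and turns
$A/B$ into $M_g(t)$. It follows that $B=b_1t+b_0$ with $b_0,b_1\in Q[s]$,
and that $z(g)=Z(g)$ for almost all $g$, where $Z:=-b_0/b_1$. (If $b_1=0$,
then $Z$ is the constant $\infty$.)

For each $h$, equation \eqref{pole} now gives the identity
$M_h(Z(h*s))={}^h\!Z(s)$. Evaluate it at $s=\infty$. Since
$h*\infty=\infty$, the point $w:=Z(\infty)\in\bP^1(Q)$ satisfies
\begin{equation}\label{fix}
M_h(w)=h(w)\quad\mbox{for all }h\in G.
\end{equation}
If $w=\infty$, then every $M_h$ fixes $\infty$, so $t$ is an affine
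coordinate. Otherwise put $x:=1/(t-w)$. By \eqref{fix}, the fractional
linear function $hx=1/(M_h(t)-h(w))$ has its pole at $t=w$, as does $x$.
Hence $hx\in Qx+Q$, and $x$ is an affine coordinate. In both cases
$P^G/Q^G$ is elementary by Lemma \ref{miy}.
\end{proof}

To use the series \eqref{series}, we need to know that rational actions
pass to subgroups, stable subfields, and quotient groups. This is standard
and is used tacitly in \cite{Po17}. For completeness we check it from
Definition \ref{rat}.

\begin{lemma}\label{sub}
Let a connected affine algebraic group $G$ act rationally on $P$. Let $H$
be a closed connected subgroup, $L\subseteq P$ an $H$-stable subfield, and
$N$ a closed normal subgroup of $H$ acting trivially on $L$. Then $H/N$
acts rationally on $L$.
\end{lemma}

\begin{proof}
Let $f\in L$. Choose $a,b\in P\otimes k[G]$ and a dense open set
$U\subseteq G$ on which $b(g)\neq0$ and $a(g)=b(g)\cdot gf$.

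{\it Subgroup.} For $u\in U$, the functions $u^{-1}(a(ug))$ and
$u^{-1}(b(ug))$ have the same properties on $u^{-1}U$. So we may assume
that $e\in U$ and restrict $a,b$ to $H$.

{\it Subfield.} In an $L$-basis $\{v_i\}$ of $P$, write $a=\sum v_ia_i$ and
$b=\sum v_ib_i$ with $a_i,b_i\in L\otimes k[H]$. For $g\in U\cap H$ we have
$gf\in L$, whence $a_i(g)=b_i(g)\cdot gf$. Some $b_i$ is nonzero, and then
$F:=a_i/b_i\in L(H)$ represents $g\mapsto gf$.

{\it Quotient.} Let $N$ act on $R:=L\otimes k(H)$ by right translations of
$H$. The induced action on $L(H)$ fixes $F$. Take coordinates in $R$ with
respect to a $k$-basis of $L$. Among the nonzero $c\in R$ with $cF\in R$,
choose one with the fewest nonzero coordinates, and scale it so that one of
them is $1$. For $\nu\in N$ we have $(\nu c-c)F\in R$, and $\nu c-c$ has
fewer nonzero coordinates than $c$; so $\nu c=c$. Thus $c$ and $cF$ have
coordinates in $k(H)^N=k(H/N)$, and $F\in L(H/N)$.
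\end{proof}

In particular, if a connected solvable affine group $G$ acts rationally on
$P$, then Theorem \ref{one} applies to the action of $G_{i-1}/G_i$ on
$P^{G_i}$. The field of invariants of this action is $P^{G_{i-1}}$.

\begin{proof}[Proof of Theorem {\rm\ref{pure}}]
We show that $P^{G_i}/Q^{G_i}$ is elementary by descending induction on
$i$. For $i=d$ this is the hypothesis. If $P^{G_i}=Q^{G_i}$, then
$P^{G_{i-1}}=Q^{G_{i-1}}$. If $P^{G_i}/Q^{G_i}$ is a $1$-extension, then
$P^{G_{i-1}}/Q^{G_{i-1}}$ is elementary by Theorem \ref{one}(ii). The case
$i=0$ is the first assertion.

Under the hypotheses of the second, $P$ is a $1$-extension of $P^G$ by
Theorem \ref{one}(i). So $Q$ and $P^G$ are both algebraically closed in
$P$, and $P$ has transcendence degree $1$ over each. An inclusion between
them is therefore an equality. Now $P^G=Q^G$ means $P^G\subseteq Q$, while
$Q^G=Q$ means $Q\subseteq P^G$. Hence both are equivalent to $P^G=Q$.
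\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{cr}}]
Put $K:=k(\bA^n)$. Suppose that $G$ preserves a tower \eqref{flag}. By
Lemma \ref{sub} and Theorem \ref{pure}, every extension $K_j^G/K_{j-1}^G$
is elementary. Hence $K^G$ is purely transcendental over $k$.

For the converse, consider the tower
\begin{equation}\label{split}
K^G=K^{G_0}\subseteq K^{G_1}\subseteq\cdots\subseteq K^{G_d}=K.
\end{equation}
Its members are $G$-stable because the $G_i$ are normal in $G$, and its
steps are elementary by Theorem \ref{one}(i). (This holds for any field $K$
with a rational action of $G$, and proves the birational splitting
theorem.) If $K^G=k(y_1,\ldots,y_l)$ with the $y_j$ algebraically
independent, continue \eqref{split} down to $k$ by the fields
$k(y_1,\ldots,y_j)$ and delete repetitions. The result is a $G$-stable
tower of the form \eqref{flag}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{st}}]
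Put $K:=k(\bA^n)$ and $r:=n-{\rm tr\,deg}_k\,K^G$, so that
$m\geqslant n+r$. By \eqref{split}, the field $K$ is isomorphic over $k$ to
$K^G(x_{n+1},\ldots,x_{n+r})$. Applying Lemma \ref{miy} in turn to the
invariant coordinates $x_{n+1},\ldots,x_m$, we obtain
\[
k(\bA^m)^G=K^G(x_{n+1},\ldots,x_m)\simeq K(x_{n+r+1},\ldots,x_m).
\]
The last field is purely transcendental over $k$, so Theorem \ref{cr}
applies to $G\subset\Cr_m$.
\end{proof}

\end{document}
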